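\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Creases and cross-caps of minimal sections of circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A10 Secondary: 49Q20, 53C42}
\keywords{minimal surfaces, circle bundles, rectifiable sections, singularities}

\begin{abstract}
A circle bundle with even Euler number $e\neq0$ over a closed Riemann surface
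$\Sigma$, with a Sasaki metric, contains a smooth embedded minimal surface
which is $\Sigma$ with exactly $|e|/2$ cross-caps, and a minimal section with
exactly $|e|/2$ singular fibers. These numbers are optimal. If the fibers are
short, the first surface minimizes area and is a section outside $|e|/2$ small
discs, and the second is a mass-minimizing rectifiable section. Contrary to a
theorem stated by Chac\'on and Johnson, the two cannot in general be the same
surface: for a generic connection, and in the unit tangent bundle of almost
every hyperbolic surface of genus at least 3, no smooth closed minimal surface
is a section off a finite set.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:M\to\Sigma$ be a circle bundle with Euler number $e$ over a closed
Riemann surface of genus $g$. Give $M$ a Sasaki metric, so that $\pi$ is a
Riemannian submersion with geodesic fibers. For even $e$, Chac\'on and Johnson
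\cite{CJ} state that some mass-minimizing rectifiable section is a smooth
embedded minimal surface, is a section off finitely many points, and is $\Sigma$
with finitely many cross-caps. They leave open whether the number of singular
points is the least possible, $|e|/2$. The purpose of this paper is to correct
that statement and to bring the number down to $|e|/2$.

The model is the totally geodesic projective plane in the unit tangent bundle of
the round sphere \cite{BG}. It contains one fiber, and its two sheets fit together
smoothly there because of a symmetry, the half-turn about that fiber. Without
such a symmetry the sheets usually meet in a crease. We show that for $e\ne0$
and a generic connection, no smooth closed minimal surface is a section, or even
a multiple section, off a finite set (Theorem \ref{thm:generic}). In constant
curvature we determine exactly when there is one (Theorem \ref{thm:sym}). The unit
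tangent bundle of a hyperbolic surface contains one if the surface is
hyperelliptic, and contains none for almost every surface of genus $g\geq3$.
So the theorem of \cite{CJ} is false as stated. The proof there concludes that
the horizontal cone at a singular point is $u=\pm2\theta$. But the limiting
functional $\int|\nabla u|$ has the same value on all cones $u=f(\theta)$ with
$f$ monotone of degree $\pm2$.

Our main result, Theorem \ref{thm:main}, replaces the one surface by two. For
every Sasaki metric with $e\neq0$ even, there is a minimal section with exactly
$|e|/2$ singular fibers, possibly creased along them, and there is a smooth
minimal surface with exactly $|e|/2$ cross-caps. When the fibers have length
$2\pi\eps$ with $\eps$ small, the section is mass-minimizing in the sense of
\cite{CJ}. The smooth surface is then area-minimizing, and is a section outside
$|e|/2$ discs of radius $o(\eps)$. By Theorem \ref{thm:generic} these discs
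cannot in general be shrunk to points.

For $e=0$, smooth minimal sections exist by Lerma and Manzano \cite{LM}. The least
genus of a one-sided surface was found by Bredon and Wood \cite{BW} in lens spaces,
and Frohman \cite{Fr} described the incompressible ones in Seifert spaces. The
existence of the smooth surface for arbitrary fiber length is a direct application
of Meeks, Simon and Yau \cite{MSY}, and we claim no new method there. The use of
reflections goes back to Lawson \cite{La}, and our genericity argument is modelled
on White's \cite{Wh}. For short fibers we rely on Ros's classification \cite{Ros},
which Guaraco and Parise \cite{GP} also use to identify a limit surface, and on the
ball construction of Sandier \cite{Sa} and Jerrard \cite{Je}. See \cite{IJ} for
the analogous Ginzburg--Landau problem on surfaces.

\section{Minimal graphs}

We regard $M$ as a principal bundle with group $S^1=\R/2\pi\Z$, written additively,
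with generator $\xi$. The Sasaki metrics are $\pi^*g_\Sigma+\eps^2\alpha^2$,
where $\eps>0$ and $\alpha$ is a connection form. Put $d\alpha=\pi^*F$, so that
$e=-\frac1{2\pi}\int F$. Near a point of $\Sigma$ we use normal polar coordinates
$(r,\theta)$ and trivialize $M$ by radial parallel transport. Then $\alpha=dt+A$
with $A=O(r)$, and a section is a graph $t=u(r,\theta)$.

\begin{defn}
A \emph{singular section} is a smooth section $\sigma$ over $\Sigma\setminus P$, where
$P$ is finite. Its \emph{index} $d_p$ at $p\in P$ is the degree of $u$ on small
circles about $p$. The closure of its graph is $S_\sigma$.
A \emph{regular $m$-section} is a connected, closed, smooth, embedded minimal
surface in $M$ which is an $m$-sheeted covering over the complement of a finite set.
\end{defn}

The 1-form $\omega=\sigma^*\alpha$ satisfies, for discs $B$,
\begin{equation}\label{eq:stokes}
\int_{\partial B}\omega=\int_BF+2\pi\sum_{p\in B}d_p ,
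\end{equation}
and $\sum d_p=e$. The area of the graph is
\[
\V(\sigma)=\int_\Sigma W(\omega),\qquad W(\omega)=\sqrt{1+\eps^2|\omega|^2},
\]
and $\sigma$ is minimal when $X(\omega)=\omega/W(\omega)$ is coclosed. The sections
homotopic to $\sigma$ are the $\sigma+w$ with $w$ real-valued; the form of
$\sigma+w$ is $\omega+dw$.

\begin{lem}\label{lem:unique}
If $X(\omega)$ and $X(\omega+dw)$ are both coclosed on a finite covering of
$\Sigma\setminus P$, then $w$ is locally constant.
\end{lem}

\begin{proof}
Let $0\le\eta\le1$ vanish within distance $\rho$ of $P$ and equal 1 beyond distance
$2\rho$, with $\int|d\eta|=O(\rho)$. Test both equations with $\eta\arctan w$.
Since $X$ is bounded,
\[
\int\eta\,\frac{\langle X(\omega+dw)-X(\omega),dw\rangle}{1+w^2}=O(\rho).
\]
As $W$ is strictly convex, the numerator is positive wherever $dw\neq0$.
Let $\rho\to0$.
\end{proof}

\begin{prop}\label{prop:exist}
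Every singular section $\sigma_0$ is homotopic to a minimal one $\sigma$, unique up
to rotation. If $\sigma_0$ has finite area and form $\omega_0$, then
\begin{equation}\label{eq:BV}
\V(\sigma)=\min_{w\in BV(\Sigma)}\int_\Sigma W(\omega_0+Dw).
\end{equation}
The section $\sigma$ extends smoothly over the points of index $0$. If $d_p\ne0$, then
$u(r,\theta)$ is smooth up to $r=0$, and $f_p(\theta)=u(0,\theta)$ has nowhere
vanishing derivative.
\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{lem:unique}. Homotopic sections of finite area differ by
a function in $W^{1,1}(\Sigma)$. So we may assume that $u_0=d_p\theta$ near each $p$, and
discard the points of index 0. The minimum in \eqref{eq:BV} is attained at some $w$,
by compactness and lower semicontinuity in $BV$.

Over a disc $U\subset\Sigma\setminus P$, unwrap the fiber to $\R$. The subgraph of $w$
has finite perimeter and locally minimizes perimeter in $U\times\R$
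\cite[Chapter 14]{Gi}; the argument uses only the invariance of the metric under
vertical translation. Its boundary is thus a smooth minimal surface. By the lower
density bound and the finiteness of area, it has bounded height over compact
subsets of $U$. If $N$ is the upward normal, $J=\langle N,\xi\rangle\ge0$ is a Jacobi
field, so on each component it is positive or zero. In the second case the component
would contain whole vertical lines, which is excluded. Hence $w$ is smooth on $U$, and
$\sigma=\sigma_0+w$ is minimal.

Let $B$ be a small disc about $p$, and $n=|d_p|$. The graph lifts to a section of index
$\pm1$ of $B\times\R/2\pi n\Z$. The lift is a current $T$ of multiplicity one, whose
boundary is the central fiber, once. Indeed, its slice over $r=\rho$ is homologous to
that fiber by a horizontal cone of area $O(\rho\cdot\text{length})$, and this tends to 0
along a sequence of radii because $T$ has finite mass. The rotations of $T$ foliate the
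complement of the fiber by minimal surfaces, so their unit normal calibrates $T$. (Cutting
off near the fiber costs nothing, since $R/r$ is integrable for compactly supported
$R\in BV$.) So $T$ is area-minimizing.

The theorem of Hardt and Simon \cite{HS}, in Riemannian form \cite{St}, says that near a
smooth boundary of multiplicity one a minimizing hypersurface is either a smooth manifold
with that boundary, or continues smoothly across it with positive multiplicities differing
by one. The second case cannot occur for $T$.

Parametrize a collar of the boundary as $(s,t)\mapsto(s\,z(s,t),t)$, with $s\geq0$ and $z\ne0$
in $\R^2$. The Jacobian of its projection to $B$ is $s\,z\wedge z_t+O(s^2)$, and is a
nonvanishing multiple of $J$. By Hopf's lemma $J$ vanishes to exactly first order at $s=0$,
so $\partial_t\arg z\neq0$ there. Therefore $(r,\theta)=(s|z|,\arg z)$ are smooth coordinates
up to the boundary, and $\partial t/\partial\theta\ne0$.
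\end{proof}

From now on a \emph{singular point} of a minimal section is a point of nonzero index.

\begin{cor}\label{cor:shape}
Let $\sigma$ be minimal, with $n$ singular points. If all of them have index $\pm2$, then $S_\sigma$ is
an embedded Lipschitz surface, homeomorphic to $\Sigma$ with $n$ cross-caps, and consists of two
smooth sheets along each singular fiber. It is a regular $1$-section if and only if each
singular point has
\begin{equation}\label{eq:smooth}
d_p=\pm2,\qquad f_p(\theta+\pi)=f_p(\theta)+\pi d_p\quad\text{for all }\theta .
\end{equation}
\end{cor}

\begin{proof}
At the point $t$ of the fiber over $p$, exactly $|d_p|$ sheets leave the fiber, in the distinct
directions $\theta$ with $f_p(\theta)\equiv t$ modulo $2\pi$. So $S_\sigma$ is a surface without boundary
exactly when all $|d_p|=2$. It is then a M\"obius band over a disc about $p$.
Condition \eqref{eq:smooth} says that the two directions are always opposite, that is, that $S_\sigma$ is
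$C^1$. In that case it is weakly minimal, and hence smooth.
\end{proof}

\begin{lem}\label{lem:multi}
A regular $1$-section is $S_\sigma$ for a minimal section $\sigma$; if $e\neq0$ it contains a fiber.
A regular $m$-section is the preimage of a regular $1$-section of the bundle $M/\Z_m$, which has Euler
number $me$.
\end{lem}

\begin{proof}
Where a minimal surface $S$ is locally a continuous graph, the Jacobi field $\langle N,\xi\rangle$ has one
sign and is not identically zero, so it never vanishes. This and Proposition \ref{prop:exist} give
the first statement. For the second, let $x+w(x)$ be the next point of $S$ after $x$ on its fiber. By
Lemma \ref{lem:unique}, $w$ is locally constant. For each value $c$ of $w$, the connected minimal surfaces
$S$ and $S+c$ share an open set, so they coincide. The rotations preserving $S$ are thus transitive on the
$m$ sheets, and form the group $\Z_m$.
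\end{proof}

\section{Singularities}

\subsection{The number of singular points}

Suppose that $e$ is even, and orient $\Sigma$ so that $e=2k\ge0$. Call $c\in H_2(M;\Z_2)$ \emph{odd} if it has
intersection number 1 with a fiber. By the Gysin sequence there are $2^{2g}$ odd classes. The double
cover $\hat M$ dual to $c$ is a circle bundle with fiber $\R/4\pi\Z$ and Euler number $k$. For a section of finite
area with even indices, $S_\sigma$ is a cycle modulo 2. It lies in $c$ exactly when $\sigma$ lifts to $\hat M$, the
two lifts then bounding half of $\hat M$.

Fix such a section $\sigma_c$ with $k$ singular points, near each of which $u=2\theta$. The other sections in $c$
are the $\sigma_c+2v$ with $v$ circle-valued. For $N\geq k$, let $\Sec_N(c)$ consist of those with $\sum|d_p|\le2N$.

\begin{prop}\label{prop:least}
$\Sec_N(c)$ has an element of least area. Every such element is minimal, and all its singular points have
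index $\pm2$. For $N=k$ there are exactly $k$ of them.
\end{prop}

\begin{proof}
Let $E(D)$ be the infimum of area over the sections in $c$ with divisor $D=\sum d_p\,p$. For nearby points $p,q$,
scaling a fixed model gives a circle-valued $v$ with index 1 at $q$, index $-1$ at $p$, and
$\int|dv|\le C\operatorname{dist}(p,q)$. Adding $\pm2v$ shows that $E$ is a Lipschitz function of the points
$p_i$ in $D=\sum\pm2p_i$, repetitions allowed. So $E$ attains its minimum.

For fixed $D$, the homotopy classes have forms $\omega_0+\beta+dw$, with $\beta$ in a lattice of harmonic forms.
Pairing with $\beta$ gives $\int|\omega_0+\beta+dw|\geq C^{-1}\|\beta\|-C$. So only finitely many classes
compete, and Proposition \ref{prop:exist} gives a minimizer $\sigma$, which is minimal.

Suppose that $d_p=2n$ with $n\geq2$; negative indices are treated in the same way. Write $f_p=f_1+f_2$ with
$f_1=f_p/n+\lambda\sin\theta$. For a suitable small $\lambda$, both $f_1$ and $f_2$ are increasing and
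\[
b=\int_0^{2\pi}e^{i\theta}f_1'(\theta)\,d\theta\neq0 .
\]
Let $\Psi_s$ be the flow of a vector field with compact support in the Euclidean unit disc, equal to $b$ at 0.
By the coarea formula, the total variation of $f_1\circ\theta\circ\Psi_s^{-1}$ is the integral of the lengths of
the images of the radii against $f_1'\,d\theta$. Its derivative at $s=0$ is $-|b|^2$. So some $\Psi_s$ lowers it from
$4\pi$ to $4\pi-\delta$, with $\delta>0$. Scale this map to a map $\Psi$ of the disc $B_\rho(p)$, and there replace $u$ by
\[
u-f_1\circ\theta+f_1\circ\theta\circ\Psi^{-1}.
\]
The new section is in $\Sec_N(c)$, with indices 2 and $2n-2$ in place of $2n$. Since $u-f_p\circ\theta$ has bounded
gradient, its area over $B_\rho(p)$ is at most $\eps(4\pi n-\delta)\rho+O(\rho^2)$, while that of $\sigma$ is at least
$4\pi n\eps\rho-O(\rho^2)$. For small $\rho$ this is a contradiction. Finally, for $N=k$ no index is negative.
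\end{proof}

\subsection{Creases}

Condition \eqref{eq:smooth} constrains a whole function, while a minimal section depends on only finitely many
parameters. We now make this count precise. The Euler number may be odd.

\begin{thm}\label{thm:generic}
Fix $g_\Sigma$, and let $e\ne0$. For all connections $\alpha$ outside a meager set in the $C^\infty$ topology, $M$ has no
regular $m$-section for any $m\geq1$ and any $\eps>0$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:multi} we may take $m=1$. The space of triples $(\alpha,\eps,S)$ with $S$ a regular 1-section is second
countable in the smooth topology. So it suffices to show that each triple $(\alpha_0,\eps_0,S_0)$ has a neighborhood whose
projection to the space of connections is nowhere dense.

Write the surfaces near $S_0$ as graphs of sections $h$ of its normal bundle. Let $H(\alpha,\eps,h)$ be the Euler--Lagrange
operator of area, relative to the fixed measure on $S_0$. Its derivative in $h$ at the given triple is the self-adjoint
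Jacobi operator $L$. Let $\K=\ker L$, and let $\Pi$ be the orthogonal projection on $\K$. The implicit function theorem, with
$\alpha\in C^4$ and $h\in C^{2,1/2}$, gives a $C^1$ family $h(\alpha,\eps,\kappa)$, $\kappa\in\K$, solving
\[
(1-\Pi)H=0,\qquad\Pi h=\kappa .
\]
It contains all nearby minimal surfaces.

A regular 1-section near $S_0$ contains a fiber, which must be near one of the finitely many fibers contained in $S_0$.
Fix one of the latter, over $p$, and choose distinct points $y_1,\dots,y_\ell$ on it, with $\ell=2\dim\K+4$. For $q$ near $p$,
the corresponding points of the fiber over $q$ have tubular coordinates $(y_i(q),v_i(q))$. If this fiber lies on the graph
of $h(\alpha,\eps,\kappa)$, then the $C^1$ functions
\[
G_i(\alpha,z)=h(\alpha,\eps,\kappa)(y_i(q))-v_i(q),\qquad z=(\eps,\kappa,q),
\]
all vanish.

We claim that $D_\alpha G$ has rank at least $\ell-\dim\K$. It is enough to show that a distribution
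$\mu=\sum c_i\delta_{y_i}$ which annihilates both $\K$ and the image of $D_\alpha G$ is zero. Solve $L\phi=\mu$ with $\phi\perp\K$.
The section $\phi$ is integrable, and smooth away from the $y_i$. A variation $\dot\alpha=\pi^*a$ gives
$L\dot h=-(1-\Pi)\dot H$, so
\[
0=\langle\mu,\dot h\rangle=-\langle\phi,\dot H\rangle .
\]
Let $a$ be supported in a disc $U$ over which $S_0$ is a graph, with form $\omega$. Write $\phi=w\,\xi^\perp$ there, where $\xi^\perp$
is the normal part of $\xi$. Then $\langle\phi,\dot H\rangle$ is the mixed second derivative of area, so
\[
\int_UD^2W(\omega)(dw,a)=0 .
\]
Since $a$ is arbitrary and $D^2W>0$, $w$ is constant on $U$. Now $\xi^\perp$ is a Jacobi field on all of $S_0$. By unique
continuation, $\phi$ is a constant multiple of $\xi^\perp$ away from the $y_i$. Hence $\mu=L\phi=0$, which proves the claim.

So we can choose a space $V$ of smooth 1-forms of dimension $\dim\K+4$, and that many of the $G_i$, whose derivative along $V$ is
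invertible at the given point, and hence near it. The parameter $z$ has dimension $\dim\K+3$; confine it to a small compact
neighborhood $Z$. For each $\alpha$ near $\alpha_0$, the pairs $(a,z)$ near the given point at which those $G_i(\alpha+\pi^*a,z)$ vanish
form a $C^1$ manifold of dimension less than $\dim V$. Its projection to $V$ has measure zero. So the set of $\alpha$ near $\alpha_0$
with $G(\alpha,z)=0$ for some $z\in Z$ has empty interior. It is also relatively closed, and so is nowhere dense.
\end{proof}

\subsection{Constant curvature}

Suppose now that $\Sigma$ has constant curvature and that $F$ is a nonzero constant multiple of the area form. This includes the
unit tangent bundles of round spheres and of hyperbolic surfaces. Write $\Sigma=\tilde\Sigma/\Gamma$ with $\tilde\Sigma$ simply
connected, and let $\rho_p$ be the rotation by $\pi$ about $p\in\tilde\Sigma$. Call a singular section \emph{symmetric} if all its
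indices are $\pm2$ and the lift of its form $\omega$ is invariant under $\rho_p$ for every $p$ in the lift $\tilde P$ of $P$.

\begin{thm}\label{thm:sym}
In this setting, the regular $1$-sections are exactly the surfaces $S_\sigma$ where $\sigma$ is minimal and homotopic to a symmetric
section. If there is one and $g\geq1$, then $\Gamma$ and the $\rho_p$, $p\in\tilde P$, generate a discrete group.
\end{thm}

\begin{proof}
Let $S_\sigma$ be regular, and let $\tilde S$ be its lift to the pullback bundle over $\tilde\Sigma$. For $p\in\tilde P$, the map
$(r,\theta,t)\mapsto(r,\theta+\pi,t)$ defines an isometry of that bundle. It fixes the fiber over $p$ and preserves the tangent planes
of $\tilde S$ along it. Connected minimal surfaces which are tangent along a curve coincide, so it preserves $\tilde S$. Hence $\sigma$
is symmetric.

For any symmetric section $\sigma_0$, the group $G$ generated by $\Gamma$ and the $\rho_p$ preserves the discrete set $\tilde P$. If
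$g\geq1$, this set is infinite, so $G$ is discrete and $\Gamma$ has finite index in it. In all cases, then, $\Gamma$ has a subgroup
$\Gamma'$ of finite index which is normal in $G$, and $G$ acts on the closed surface $\tilde\Sigma/\Gamma'$. Let $\omega=\omega_0+dw$ be
the form of the minimal section homotopic to $\sigma_0$. On $\tilde\Sigma/\Gamma'$, the form $\rho_p^*\omega=\omega_0+d(w\circ\rho_p)$
solves the same equation, so it equals $\omega$ by Lemma \ref{lem:unique}. As $A$ is invariant under $\rho_p$, so is $du$. Thus $f_p'$ has
period $\pi$, which is \eqref{eq:smooth}.
\end{proof}

\begin{cor}\label{cor:sym}
In the same setting, the following hold for every $\eps>0$.
\begin{enumerate}
\item If $g\le1$ and $e$ is even, there is a regular $1$-section with exactly $|e|/2$ singular fibers.
\item The same is true of the unit tangent bundle of every hyperelliptic hyperbolic surface, in particular of every one of genus $2$.
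\item If $g\geq3$, then for almost every hyperbolic metric on $\Sigma$, none of these bundles has a regular $m$-section for any $m$.
This applies to the unit tangent bundle, for which $e=2-2g$ is even.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $e=2k>0$. On the sphere, let $P$ be $k$ equally spaced points of a great circle. On a torus $\R^2/\Lambda$, let $P$ be a
translate of $\Lambda'/\Lambda$, where $\Lambda'\supset\Lambda$ is a lattice of index $k$. In both cases each $\rho_p$ preserves $P$.
So it preserves the unique coexact form $\omega_P$ with $d\omega_P=F+4\pi\sum_P\delta_p$. A section with index 2 at each point of $P$
is homotopic to one with form $\omega_P+\beta$, where $\beta$ is harmonic. On the sphere $\beta=0$. On the torus, the time-one flow of
the horizontal lift of a constant vector $v$ translates $P$ by $v$ and adds $\iota_vF$ to $\beta$. So we can again arrange that $\beta=0$.

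(2) Write $\Sigma$ as $y^2=\prod_{i=1}^{2g+2}(x-a_i)$. The holomorphic form $\zeta=\prod_{i=1}^{g-1}(x-a_i)\,dx/y$ has double zeros at
$g-1$ Weierstrass points and no others. The unit vector field $Y$ with $\zeta(Y)>0$ has index $-2$ at each. The hyperelliptic involution
is an isometry taking $Y$ to $-Y$, so it preserves $\omega$. The $\rho_p$ are lifts of this involution, so $Y$ is symmetric.

(3) By Lemma \ref{lem:multi} and Theorem \ref{thm:sym}, a regular $m$-section makes $\Gamma$ a proper subgroup of a Fuchsian group. This
is exceptional for $g\geq3$ \cite{Gr}. Indeed, if the larger group has quotient of genus $h$ with $s$ cone points, the Riemann--Hurwitz
formula gives $g-1\geq2h-2+s/2$. Its Teichm\"uller space then has complex dimension $3h-3+s\le2g-1<3g-3$. There are only countably
many types of inclusion.
\end{proof}

\section{Short fibers}

Fix $g_\Sigma$, $\alpha$ and an odd class $c$, with $e=2k\geq0$, and let $\eps\to0$. Let $m(\eps)$ be the least mass of a cycle modulo 2
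in $c$. It is attained, and each minimizer is a smooth embedded minimal surface, being locally a minimizing boundary. Using
$W-1\le\eps|\omega|$ within distance $\eps$ of the singular points and $W-1\le\eps^2|\omega|^2/2$ elsewhere, we get
\begin{equation}\label{eq:upper}
m(\eps)\le\V(\sigma_c)\le|\Sigma|+4\pi k\eps^2\log(1/\eps)+C\eps^2 .
\end{equation}

\subsection{Helicoids}

After all lengths are divided by $\eps$, the metric around any fiber converges smoothly to the flat metric on $\R^2\times S^1$.

\begin{lem}\label{lem:blowup}
Let $\eps_j\to0$, and let $T_j$ be cycles in $c$ of mass $m(\eps_j)+o(\eps_j^2)$. Rescale them about any sequence of fibers. Then a
subsequence converges, as flat chains and as varifolds, to a horizontal plane or to a helicoid $t=\pm2\arg(x-x_0)+t_0$. If the $T_j$ are
minimizers, the convergence is smooth.
\end{lem}

\begin{proof}
A change over a disc does not affect the homology class. So it lowers the rescaled mass by at most $o(1)$. Over $B_R$, we may replace $T_j$
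by a horizontal disc together with part of the torus $\partial B_R\times S^1$. Its mass there is thus at most $\pi R^2+4\pi^2R+o(1)$. By
the usual compactness theorem for minimizing boundaries, a subsequence converges, with convergence of mass, to a locally area-minimizing cycle
$H$; for minimizers the convergence is smooth. $H$ is a smooth, properly embedded, stable surface. It has odd intersection number with the fibers,
and area at most $\pi R^2+4\pi^2R$ over $B_R$.

Some component $H_0$ has odd intersection number. It meets every fiber, so has area at least $\pi R^2$ over $B_R$. Any other component has linear
area growth. It therefore has even intersection number, separates, and is two-sided. By \cite{FS} it is flat, and so is a vertical cylinder. This
is impossible, since it misses $H_0$. Hence $H=H_0$.

If $H$ is flat, the area bound makes it horizontal. Otherwise we use the theorem of Ros \cite{Ros}: a connected, nonflat, properly embedded
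surface which minimizes area modulo 2 in the quotient of $\R^3$ by a translation is the nonorientable helicoid of total curvature $-2\pi$.
\end{proof}

\begin{lem}\label{lem:count}
There is an $R>1$ with the following property, for all small $\eps$. Let $T$ be a cycle in $c$ of mass at most $\V(\sigma_c)$. Suppose that $T$ is
a smooth section outside $n$ discs $B_\eps(p_i)$, with index $\pm2$ around each, and that the $p_i$ are more than $2R\eps$ apart. Then $n=k$, and the
mass of $T$ is $|\Sigma|+4\pi k\eps^2\log(1/\eps)+O(\eps^2)$.
\end{lem}

\begin{proof}
The constants $C$ will not depend on $\eps$, $n$ or $R$. As $T$ meets almost every fiber, its mass exceeds $|\Sigma|$ by at least the integral of
$W-1$ outside the discs. Fix a small $r_0$. Let $B$ be a disc of radius $r\in[\eps,r_0]$ whose boundary misses the $B_\eps(p_i)$ and encloses total
index $2d$. By \eqref{eq:stokes}, $|\int_{\partial B}\omega|\geq|d|(4\pi-Cr^2)$. The function $\varphi(s)=\sqrt{1+s^2}-1$ is convex, with
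$\varphi(|d|s)\geq|d|\varphi(s)$ and $\varphi(s)\geq s^2/2-s^4/8$. So Jensen's inequality gives
\begin{equation}\label{eq:circle}
r\int_{\partial B}(W-1)\geq4\pi\eps^2|d|\,\bigl(1-Cr^2-C\eps^2/r^2\bigr)_+ .
\end{equation}
The $n$ disjoint annuli $\eps<r<R\eps$ therefore contribute at least $4\pi\eps^2n(\log R-C)$. For large $R$, \eqref{eq:upper} then gives
$n\le C\log(1/\eps)$, so $nR\eps<r_0$ when $\eps$ is small. If $n=0$, then $k=0$ and we are done.

Now let the discs $B_{R\eps}(p_i)$ grow, as in \cite{Sa,Je}. Each radius satisfies $dr/ds=r$. Whenever two discs meet, replace them by one disc
containing both, whose radius is the sum of theirs. Stop at the time $s_1=\log(r_0/(nR\eps))$ when the radii add up to $r_0$. At time $s$, each
radius lies between $R\eps e^s$ and $r_0e^{s-s_1}$, and $\sum|d|\geq k$. Integrating \eqref{eq:circle} in $s$, we get a further contribution of at
least $4\pi\eps^2k(s_1-C)$. Comparison with \eqref{eq:upper} yields
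\[
n(\log R-C)+k\bigl(\log(1/\eps)-\log R-\log n-C\bigr)\le k\log(1/\eps)+C ,
\]
and so $(n-k)\log R\le C(n+1)$. If $n>k$, then $n+1\le(k+2)(n-k)$, which is impossible once $\log R>C(k+2)$. Since the indices add up to $2k$, we
also have $n\geq k$. So $n=k$, and the two contributions give the lower bound for the mass.
\end{proof}

\begin{thm}\label{thm:short}
For small $\eps$, every area-minimizing cycle $S$ in $c$ is homeomorphic to $\Sigma$ with exactly $k$ cross-caps. It is a smooth section outside $k$
discs of radius $o(\eps)$, and the rescalings of $S$ about their centers converge to the helicoid $t=2\theta$, up to rotation. Its area is
$|\Sigma|+4\pi k\eps^2\log(1/\eps)+O(\eps^2)$.
\end{thm}

\begin{proof}
Let $Z\subset\Sigma$ be the set of points whose fiber is somewhere tangent to $S$. Let $p_1,\dots,p_n$ be a maximal $\eps$-separated subset of $Z$.
A plane is transverse to all fibers, and a helicoid to all but its axis. So by Lemma \ref{lem:blowup}, every limit of rescalings about points $p_i$
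is a helicoid with axis over the origin. Given $\delta\in(0,1/2)$ and $R>1$, it follows that for small $\eps$
\[
Z\cap B_{3R\eps}(p_i)\subset B_{\delta\eps}(p_i)\quad\text{for all }i .
\]
Hence the $p_i$ are more than $2R\eps$ apart, and $Z\subset\bigcup B_{\delta\eps}(p_i)$. Outside these discs $S$ is a covering. It has one sheet, because
every limit has one sheet off its axis. Over $B_\eps(p_i)$ it is a M\"obius band whose boundary has index $\pm2$. Lemma \ref{lem:count} gives $n=k$, so all
the indices are $+2$.
\end{proof}

\subsection{Minimizing sections}

\begin{prop}\label{prop:shortsec}
There is an $\eps_0>0$, independent of $N$, such that for $\eps<\eps_0$ every section of least area in $\Sec_N(c)$ has exactly $k$ singular points.
\end{prop}

\begin{proof}
Take $\eps_j\to0$ and minimizers $\sigma_j\in\Sec_{N_j}(c)$, and put $S_j=S_{\sigma_j}$. Replace the surface of Theorem \ref{thm:short} by an exact
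helicoid over each $B_\eps(p_i)$, and interpolate over $B_{2\eps}(p_i)\setminus B_\eps(p_i)$. This gives an element of $\Sec_k(c)$ of area
$m(\eps)+o(\eps^2)$. So Lemma \ref{lem:blowup} applies to the $S_j$. By Proposition \ref{prop:least} and Lemma \ref{lem:count}, it suffices to show that
distinct singular points $a_j,b_j$ of $\sigma_j$ cannot stay within distance $O(\eps_j)$.

Suppose they do. Rescale about $a_j$, and pass to a limit $H$. For a singular point $p$ put
\[
w_p(\vartheta)=\int_0^{2\pi}|\sin(\theta-\vartheta)|\,|f_p'(\theta)|\,d\theta .
\]
As $\int|f_p'|=4\pi$, this function is $4\pi$-Lipschitz and has mean value 8.

Let $\gamma$ be a geodesic through $a_j$, and $y$ the signed distance from $\gamma$. Let $\eta$ be a smooth nonincreasing function of the distance from $a_j$,
equal to 1 on $B_{\rho/2}$ and to 0 outside $B_\rho$. Pull both functions back to $M$. The field $\eta\nabla\sqrt{y^2+\lambda^2}$ is a horizontal lift, so its
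flow preserves $\Sec_{N_j}(c)$, and the first variation of $S_j$ along it is zero. The Hessian of $y$ is $o(1)$ in the rescaled metric. Writing $\nabla^\top$
for the tangential gradient, we obtain
\[
\int_{S_j}\eta\,\frac{\lambda^2|\nabla^\top y|^2}{(y^2+\lambda^2)^{3/2}}\le\int_{S_j}|\nabla^\top\eta|\,|\nabla^\top y|+o(1),
\]
uniformly in $\lambda$ and $\gamma$. Let $\lambda\to0$ with $j$ fixed. Along a sheet leaving a singular fiber over $\gamma$ at angle $\psi$ to $\gamma$, we have
$y=s\sin\psi+O(s^2)$, where $s$ is the distance from the fiber. Since
\[
\int_0^\infty\frac{\lambda^2\sin^2\psi}{(s^2\sin^2\psi+\lambda^2)^{3/2}}\,ds=|\sin\psi| ,
\]
Fatou's lemma and varifold convergence give
\begin{equation}\label{eq:flux}
\sum_{p\in\gamma\cap B_{\rho/2}}w_p(\vartheta_p)\le\int_H|\nabla^\top\eta|\,|\nabla^\top y|+o(1),
\end{equation}
where $\vartheta_p$ is the direction of $\gamma$ at $p$.

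If $H$ were a smooth graph near the origin, the integral would be $O(\rho)$, whereas $w_{a_j}$ has mean 8. So $H$ is a helicoid with axis over the origin. Its area
element is $\sqrt{4+r^2}\,dr\,d\theta$, and $|\nabla^\top y|\le|\sin(\theta-\vartheta)|+r/2$ on it, where $\vartheta$ is the direction of $\gamma$. The integral in
\eqref{eq:flux} is therefore at most $8+O(\rho)$. Hence $\limsup_j\max w_{a_j}\le8$. By the mean value and the Lipschitz bound, $w_{a_j}\to8$ uniformly.

The same argument applies to $b_j$. So $w_{b_j}\to8$ uniformly, and $b_j$ also tends to the axis of $H$. Now take for $\gamma$ the geodesic through $a_j$ and $b_j$.
Then \eqref{eq:flux} gives $16\le8+O(\rho)$, a contradiction.
\end{proof}

It remains to compare with the \emph{rectifiable sections} of \cite{CJ}. These are the integer-multiplicity rectifiable 2-currents $T$ on which $\pi$ has nonnegative
Jacobian, with $\pi_\#T=[\Sigma]$ and $\partial T\equiv0$ modulo 2. Each $S_\sigma$ with $\sigma\in\Sec_N(c)$ is one. The next lemma holds for every $\eps$.

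\begin{lem}\label{lem:dense}
A rectifiable section $T$ in $c$ has mass at least $\inf_N\min_{\Sec_N(c)}\V$.
\end{lem}

\begin{proof}
The slice of $T$ by almost every fiber is one point. The lift to $\hat M$ of its reduction modulo 2 bounds a set $\Omega$, of perimeter at most twice the mass of $T$.
Almost every fiber meets $\Omega$ in a half circle $[w,w+2\pi]\subset\R/4\pi\Z$, with heights measured from a lift of $\sigma_c$. The integral of $e^{it/2}$ over this half
circle is $4ie^{iw/2}$, so $e^{iw/2}$ has bounded variation. We may therefore choose $w$ in $BV(\Sigma;\R)$, as in \cite{DI}.

The boundary of $\Omega$ consists of the graphs of $w$ and $w+2\pi$, with their Cantor parts, and of vertical pieces over the jump set of $w$. At a jump, the two half circles
differ by a set of measure $2\operatorname{dist}(w^+-w^-,4\pi\Z)$. So half the perimeter is
\[
\int_\Sigma W(\omega_c+Dw-4\pi Q),
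\]
where $\omega_c$ is the form of $\sigma_c$, and $Q$ is the integer-multiplicity rectifiable 1-current on the jump set which reduces each jump to $[-2\pi,2\pi]$. It has finite
mass, and is viewed as a 1-form with measure coefficients.

Approximate $Q$ in mass by a finite sum $Q'$ of $C^1$ arcs; this changes the integral arbitrarily little. There is a circle-valued $v$, smooth off the ends of the arcs and with
$dv\in L^1$, which has a branch $w'\in BV$ with $Dw'=dv+2\pi Q'$. Then
\[
\omega_c+Dw-4\pi Q'=(\omega_c+2\,dv)+D(w-2w').
\]
By \eqref{eq:BV}, the integral for $Q'$ is at least the area of the minimal section homotopic to $\sigma_c+2v$, which lies in some $\Sec_N(c)$.
\end{proof}

\section{Cross-caps}

The following bound belongs with the results of \cite{BW,Fr}. We give a short proof.

\begin{prop}\label{prop:genus}
Let $e=2k>0$. A connected, closed, smooth embedded surface $S$ in an odd class is nonorientable, and $b=\dim H_1(S;\Z_2)\geq2g+k$.
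\end{prop}

\begin{proof}
The fiber is a torsion class, so $S$ is nonorientable. Its preimage $\hat S$ in the dual double cover $\hat M$ is its orientation cover, of genus $b-1$. It divides $\hat M$ into
$Y$ and $\tau Y$, where $\tau$ is the deck involution. With real coefficients, $K=\ker(H_1(\hat S)\to H_1(Y))$ is Lagrangian, of dimension $b-1$. The signature of the symmetric form
$x\cdot\tau y$ on $K$ is the Browder--Livesay invariant of $\tau$. By \cite{HJ}, it is, up to sign, the $\tau$-signature of any oriented 4-manifold bounding $(\hat M,\tau)$, minus the
self-intersection of the fixed surface. For the disc bundle of Euler number $k$, this is $1-k$.

The radical of the form contains $K\cap\tau K$. By Mayer--Vietoris and Poincar\'e duality, the dimension of this space is the rank of $H^1(\hat M)\to H^1(\hat S)$. Since $S\to\Sigma$ has
odd degree, the image of $\pi_1\hat S$ has finite index in $\pi_1\Sigma$, so that rank is at least $2g$. Hence $k-1\le b-1-2g$.
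\end{proof}

We can now assemble the main result.

\begin{thm}\label{thm:main}
Let $M$ be a circle bundle over a closed Riemann surface $\Sigma$, with Sasaki metric $\pi^*g_\Sigma+\eps^2\alpha^2$ and even Euler number $e\ne0$. Let $k=|e|/2$, and let $c$ be any of
the $2^{2g}$ odd classes.
\begin{enumerate}
\item The class $c$ contains a smooth embedded minimal surface $S$ homeomorphic to $\Sigma$ with exactly $k$ cross-caps. No connected closed smooth embedded surface in $c$ has larger
Euler characteristic.
\item It contains the closure $S_\sigma$ of a minimal section with exactly $k$ singular points, the least number for which the closure can be a surface without boundary. $S_\sigma$ is an
embedded Lipschitz surface of the same topological type, made of two smooth sheets along each singular fiber.
\item If $\eps<\eps_0(g_\Sigma,\alpha)$, then $S_\sigma$ can be taken to minimize mass among all rectifiable sections in $c$, and $S$ to minimize area in $c$. This $S$ is a section outside
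$k$ discs of radius $o(\eps)$.
\item For generic $\alpha$ and every $\eps$, $S_\sigma$ is not $C^1$, and no smooth closed embedded minimal surface in $M$ is a section off a finite set.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), minimize area in the isotopy class of the smooth surface $S_{\sigma_c}$, for which $b=2g+k$. The infimum is positive since $c\neq0$. By \cite[Theorem 1 and Remark 3.27]{MSY}, a
minimizing sequence converges to disjoint smooth embedded minimal surfaces with multiplicities. Moreover, after compressions and the removal of null-homologous components, its terms are
isotopic to the union of the components of odd multiplicity with some boundaries of tubular neighborhoods. Compressions preserve the class modulo 2 and do not increase
$\dim H_1(\,\cdot\,;\Z_2)$. So the components of odd multiplicity together represent $c$, and have total $b$ at most $2g+k$. One of them, $S$, is in an odd class. By Proposition
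\ref{prop:genus} it is nonorientable with $b=2g+k$, and the others are spheres. These bound, as $M$ is irreducible, so $S$ is in $c$. The optimality is Proposition \ref{prop:genus}.

For (2), take $\sigma$ of least area in $\Sec_k(c)$, and apply Proposition \ref{prop:least} and Corollary \ref{cor:shape}. If the closure of a minimal section is a surface without
boundary, its indices are $\pm2$ and add up to $e$, so there are at least $k$.

For small $\eps$, Proposition \ref{prop:shortsec} shows that this $\sigma$ has least area in every $\Sec_N(c)$. By Lemma \ref{lem:dense} it is a mass-minimizing rectifiable section.
The rest of (3) is Theorem \ref{thm:short}. Part (4) is Theorem \ref{thm:generic} with Corollary \ref{cor:shape}.
\end{proof}

\begin{rem}
If $e$ is odd, the theorem applies to $M/\Z_2$. The preimages in $M$ are a smooth embedded minimal surface and a minimal double section with exactly $|e|$ singular fibers. For short fibers
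the first is a double section outside $|e|$ discs of radius $o(\eps)$. The smooth double section off a finite set which is proposed in \cite{CJ} does not exist for generic $\alpha$, by
Theorem \ref{thm:generic}.
\end{rem}

\begin{rem}
Some hypothesis such as that of (3) is needed for a minimizing section to have only $k$ singular points. Fix $\eps$ and $e=2k$, and take a section with $k+1$ points of index 2 and one
point $p$ of index $-2$. Choose a connection making it parallel outside the discs of radius $\delta$ about these points, with $|\omega|\le C/r$ inside. Its area is $|\Sigma|+O(\delta)$.
By \eqref{eq:stokes}, a section with no negative index has $\int\omega\geq4\pi$ on almost every circle about $p$ with radius between $\delta$ and a fixed $r_0$. Its area therefore exceeds
$|\Sigma|$ by an amount bounded below independently of $\delta$. For small $\delta$ it is not minimizing.
\end{rem}

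\begin{rem}
One assertion of \cite{CJ} is neither proved nor disproved here: that for fibers of arbitrary length, some mass-minimizing rectifiable section has only finitely many singular fibers. By
Lemma \ref{lem:dense}, this would follow if $\min_{\Sec_N(c)}\V$ were constant for large $N$. We have shown that only for short fibers.
\end{rem}

\end{document}
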